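\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\FP}{\mathbb{FP}}
\newcommand{\Ca}{\mathrm{Ca}\mathbb{P}^2}
\newcommand{\rKO}{\widetilde{KO}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\So}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem*{rem}{Remark}

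\begin{document}

\title[Stable bundles, one cell at a time]{Nonnegative curvature on stable bundles over compact rank one symmetric spaces, one cell at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gonz\'alez-\'Alvaro proved that any real or complex vector bundle over a compact rank one symmetric space has a complete metric of nonnegative sectional curvature once a large enough trivial bundle is added to it. We derive this theorem directly from Bott periodicity. The proof needs no representation rings, no comparison between real and complex $K$-theory, and no prior knowledge of the $K$-theory of projective spaces.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

By the Soul Theorem of Cheeger and Gromoll \cite{CG}, a complete open manifold of nonnegative sectional curvature is diffeomorphic to the normal bundle of a closed, totally convex and totally geodesic submanifold, called a \emph{soul}. This raises the problem of deciding which bundles occur.

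\begin{question}
Given a closed manifold $M$ of nonnegative sectional curvature, which vector bundles over $M$ carry a complete nonnegatively curved metric with soul $M$?
\end{question}

There are obstructions when $\pi_1(M)$ is infinite \cite{OW,BK}. On the other hand, every bundle over a sphere of dimension at most five carries such a metric \cite{GZ}. For a sphere of any dimension, Rigas \cite{Ri} obtained a metric after adding a trivial bundle. Gonz\'alez-\'Alvaro extended this to all compact rank one symmetric spaces, that is, to $\Sph^n$, $\RP^n$, $\CP^n$, $\HP^n$ and the Cayley plane $\Ca$. The purpose of this note is to give a simpler proof of his result.

\begin{mainthm}[Gonz\'alez-\'Alvaro \cite{Go}]
Let $M$ be a compact rank one symmetric space and $E$ a real or complex vector bundle over $M$. Write $k$ for the trivial bundle of rank $k$ over the same field. If $k$ is large enough, then $E\oplus k$ has a complete metric of nonnegative sectional curvature for which the zero section is a soul.
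\end{mainthm}

As in \cite{Ri} and \cite{Go}, the metric comes from a homogeneous bundle in the stable class of $E$, and the work lies in finding that bundle. For spheres, \cite{Go} uses a theorem of Pittie \cite{Pi}, the representation rings of the spin groups and a case analysis modulo $8$. For projective spaces it quotes the real and complex $K$-rings from Adams \cite{Ad} and Sanderson \cite{Sa}. For the Cayley plane it combines Pittie's theorem with a result of Hoggar \cite{Ho} and the representation theory of $\Spin(9)$. A later criterion of Gonz\'alez-\'Alvaro and Zibrowius \cite{GoZ}, which also passes through complex $K$-theory, covers $\Sph^{4n}$, $\HP^n$ and $\Ca$ together. For other base spaces and for results with prescribed rank, see \cite{GoZ,AGZ,Sh}.

We construct the bundles directly instead, one cell of $M$ at a time. Beyond the formal properties of $K$-theory, the only theorem on the classification of vector bundles that we quote is Bott periodicity (Theorem \ref{thm bott}), on which the earlier proofs also depend. The bundles obtained are the following.

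\begin{thm}\label{thm generators}
The Grothendieck group $KO(M)$ of real vector bundles is generated
\begin{itemize}
\item for $M=\Sph^n$, by the trivial line bundle and the eigenbundles of Clifford multiplication;
\item for $M=\FP^n$ with $\F=\R,\C,\Hq$, by the bundles associated with the Hopf fibration through real representations of the group of unit scalars of $\F$;
\item for $M=\Ca$, by the trivial line bundle, $TM$ and $TM\otimes TM$.
\end{itemize}
\end{thm}

The key observation is Lemma \ref{lem scalars}: the unit scalars of $\F$ act compatibly on \emph{every} Clifford module for $\F^n$. Consequently every class supported on the top cell of $\FP^n$ is a difference of homogeneous bundles, and one induction handles all three families. We never have to determine which of these classes are nonzero.

Our tools are classical. The passage from Clifford modules to $K$-theory is due to Atiyah, Bott and Shapiro. Lemma \ref{lem linear} is the surjectivity half of \cite[Theorem 11.5]{ABS}, and we include its deduction from Bott's theorem; see \cite{EH} for a Morse-theoretic approach. Section \ref{section sphere} as a whole is in substance contained in \cite{ABS}. Clifford modules are applied to real projective spaces in \cite[\S 15]{ABS} and \cite[Chapter IV]{Ka}. The case $\F=\C$ of Lemma \ref{lem scalars} adapts the usual $\Spin^c$ lifting, and the diagonal argument of Section \ref{section cayley} is familiar from the theory of the Hopf invariant. Our contribution is the short route from these tools to the Main Theorem.

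Section \ref{section stable} reduces the Main Theorem to finding homogeneous generators of $KO(M)$. Sections \ref{section sphere}, \ref{section projective} and \ref{section cayley} find them for spheres, projective spaces and the Cayley plane, and so prove both theorems.

\section{Stable classes and homogeneous bundles}\label{section stable}

Bundles and representations are real and finite dimensional unless we say otherwise.

\subsection{Stable classes and $KO$-theory}

We use the same letter for a bundle over a finite complex $X$ and for its class in the ring $KO(X)$. Two bundles have the same class exactly when they become isomorphic after adding a common trivial bundle. For smooth bundles the isomorphism can be taken smooth.

For a nonempty subcomplex $Y$, put $KO(X,Y)=\rKO(X/Y)$. We need three formal facts, none of which involves periodicity (see \cite[Part II]{ABS} or \cite[Chapter II]{Ka}).

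\begin{enumerate}
\item[(K1)] The sequence $KO(X,Y)\to KO(X)\to KO(Y)$ is exact.
\item[(K2)] Two bundles $A,B$ over $X$ and an isomorphism $f:A|_Y\to B|_Y$ define a class $d(A,B,f)\in KO(X,Y)$ whose image in $KO(X)$ is $A-B$. This class is natural, additive and invariant under homotopies of $f$, and $d(B,A,f^{-1})=-d(A,B,f)$.
\item[(K3)] Let $f:A\to B$ and $f':A'\to B'$ be maps of Euclidean bundles over $X$ and $X'$, invertible over $Y$ and $Y'$. The external product $d(A,B,f)\times d(A',B',f')$ is the class of
\[
\begin{pmatrix} f\otimes 1 & -1\otimes f'^{*}\\ 1\otimes f' & f^*\otimes 1\end{pmatrix}:
(A\otimes A')\oplus(B\otimes B')\longrightarrow (B\otimes A')\oplus(A\otimes B').
\]
\end{enumerate}

\subsection{Homogeneous bundles and nonnegative curvature}

Let a compact Lie group $G$ act transitively on $M=G/H$. A vector bundle over $M$ is \emph{homogeneous} if the action lifts to an action by bundle automorphisms. Equivalently, the bundle has the form $G\times_H U$ for a representation $U$ of $H$. Trivial bundles and $TM$ are homogeneous, as are sums and tensor products of homogeneous bundles.

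The following reduction is the one used in \cite{Go}, except that we treat a complex bundle through its underlying real bundle (compare \cite{GoZ}).

\begin{lem}\label{lem reduction}
If homogeneous bundles generate the group $KO(G/H)$, then the conclusion of the Main Theorem holds for all real and complex bundles over $G/H$.
\end{lem}

\begin{proof}
Let $E$ be real, and write $E=A-B$ with $A$ and $B=G\times_H U$ homogeneous. By the Peter--Weyl theorem, some representation $Z$ of $G$ restricts to $H$ as $U\oplus U'$ (see \cite[III.4]{BD}). The map $[g,z]\mapsto(gH,gz)$ trivializes $G\times_H Z$, so
\[
E+\dim Z=A+G\times_H U' \quad\text{in } KO(G/H).
\]
Hence, for every large $k$, we have $E\oplus k\cong G\times_H N$ for some orthogonal representation $N$ of $H$.

The product of a biinvariant metric on $G$ with the flat metric on $N$ is complete and nonnegatively curved, and $H$ acts freely on it by isometries. The quotient $G\times_H N$ is complete, and it is nonnegatively curved by O'Neill's formula \cite{ON}. Its geodesics lift to geodesics of $G\times N$, so the function $[g,w]\mapsto|w|$ is convex. The zero section is therefore totally convex and totally geodesic, and so it is a soul.

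If $E$ is complex, the total space of $E\oplus\C^k$ is that of $E_\R\oplus\R^{2k}$, and the real case applies.
\end{proof}

\section{The spheres $\Sph^n$}\label{section sphere}

\subsection{Clifford modules}

Let $V\neq 0$ be a Euclidean space. By a \emph{Clifford module} for $V$ we mean an orthogonal sum $W=W^0\oplus W^1$ of Euclidean spaces with a linear map $\gamma:V\to\End(W)$ such that each $\gamma(v)$ is symmetric, interchanges $W^0$ and $W^1$, and satisfies $\gamma(v)^2=|v|^2$. We write $\eps$ for the operator equal to $1$ on $W^0$ and to $-1$ on $W^1$. It anticommutes with every $\gamma(v)$.

In the Clifford algebra defined by $v^2=|v|^2$, the products of an even number of unit vectors form the group $\Spin(V)$. Conjugation on $V$ gives the covering $p:\Spin(V)\to\So(V)$, with kernel $\{\pm1\}$. Thus any linear map $\gamma:V\to\End(W)$ with $\gamma(v)^2=|v|^2$ makes $W$ a representation of $\Spin(V)$, and
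\begin{equation}\label{eq spin}
g\,\gamma(v)\,g^{-1}=\gamma(p(g)v)\qquad\text{for } g\in\Spin(V),\ v\in V.
\end{equation}
On a Clifford module this representation commutes with $\eps$.

\subsection{The $KO$-theory of the sphere}

Let $D$ be the unit disc of $V$ and $n=\dim V$. For $v\in\partial D$ the map $\gamma(v):W^0\to W^1$ is invertible, so a Clifford module has a class
\[
[W]=d(D\times W^0,\,D\times W^1,\,\gamma)\in KO(D,\partial D)=\rKO(\Sph^n).
\]
For example, let $\A=\R,\C,\Hq$ or $\Oc$, of dimension $m=1,2,4$ or $8$. Then $\gamma(v)(a,b)=(\bar v b,va)$ makes $\A\oplus\A$ a Clifford module for $\A$. Its class $\eta_m$ is the reduced class of the \emph{Hopf bundle} over $\Sph^m$, the bundle of rank $m$ with clutching function $a\mapsto va$.

\begin{thm}[Bott periodicity \cite{Bo}; for this formulation see \cite{Hi} or {\cite[\S 3.2]{Ba}}]\label{thm bott}
The group $\rKO(\Sph^m)$ is generated by $\eta_m$ for $m=1,2,4,8$, and it is zero for $m=3,5,6,7$. For every $m\geq1$, the external product with $\eta_8$ is an isomorphism $\rKO(\Sph^m)\to\rKO(\Sph^{m+8})$.
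\end{thm}

\begin{lem}\label{lem linear}
Every element of $KO(D,\partial D)$ is the class of a Clifford module for $V$.
\end{lem}

\begin{proof}
By (K2) the classes $[W]$ form a subgroup: direct sums give sums, and exchanging $W^0$ with $W^1$ changes the sign. Let $W$ and $W'$ be modules for $V$ and $V'$. Then $W\otimes W'$, graded by $\eps\otimes\eps'$, is a module for $V\oplus V'$ under
\[
(v,v')\longmapsto\gamma(v)\otimes1+\eps\otimes\gamma'(v').
\]
On the even part this operator is the matrix in (K3), so $[W\otimes W']=[W]\times[W']$. Hence every product of the classes $\eta_m$ is the class of a module. By Theorem \ref{thm bott}, $\rKO(\Sph^n)$ is zero or is generated by such a product.
\end{proof}

\subsection{Proof of the Main Theorem for $\Sph^n$}

View $\Sph^n$ as the unit sphere of $V\oplus\R$. Given a Clifford module $W$ for $V$, put $c(v,s)=\gamma(v)+s\eps$. Then $c(x)^2=|x|^2$ for all $x\in V\oplus\R$, so we can form the \emph{eigenbundle}
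\[
P_W=\{(x,w)\in\Sph^n\times W: c(x)w=w\}.
\]
By \eqref{eq spin}, applied to $c$, it is invariant under the diagonal action of $\Spin(V\oplus\R)$. Thus it is homogeneous.

\begin{prop}\label{prop sphere}
Every element of $\rKO(\Sph^n)$ equals $P_W-\dim W^1$ for some $W$.
\end{prop}

\begin{proof}
The fibres of $P_W$ at the poles $(0,1)$ and $(0,-1)$ are $W^0$ and $W^1$. For $v\in D$ put
\[
t=\sqrt{1-|v|^2},\qquad \phi(v)=(2tv,\;t^2-|v|^2).
\]
The map $\phi$ identifies $D/\partial D$ with $\Sph^n$ and sends $\partial D$ to $(0,-1)$. For $w\in W^0$, expanding the left side gives
\[
c(\phi(v))\,\bigl(tw+\gamma(v)w\bigr)=(t^2+|v|^2)\bigl(tw+\gamma(v)w\bigr)=tw+\gamma(v)w .
\]
So the isometric maps $w\mapsto tw+\gamma(v)w$ identify $D\times W^0$ with $\phi^*P_W$. Over $\partial D$ they are the maps $\gamma(v):W^0\to W^1$. Therefore $\phi^*d(P_W,\Sph^n\times W^1,\mathrm{id})=[W]$, and the claim follows from Lemma \ref{lem linear} and (K2).
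\end{proof}

Lemma \ref{lem reduction} now gives the Main Theorem for $\Sph^n$.

\section{Projective spaces}\label{section projective}

Let $\F=\R$, $\C$ or $\Hq$, and let $\Gamma=\{a\in\F:|a|=1\}$ act on each $\F^n$ by left multiplication. Then $\FP^n=S/\Gamma$, where $S$ is the unit sphere of $\F^{n+1}$.

\subsection{Representations of the unit scalars}

A representation $U$ of $\Gamma$ gives a bundle
\[
E_U=(S\times U)/\Gamma
\]
over $\FP^n$, which restricts to the bundle of the same name over $\FP^{n-1}$. The compact group of $\F$-linear isometries of $\F^{n+1}$ is transitive on $S$ and commutes with $\Gamma$, so $E_U$ is homogeneous.

\begin{lem}\label{lem scalars}
Let $W$ be a Clifford module for the Euclidean space $V=\F^n$. There is a representation $\sigma$ of $\Gamma$ on $W$ that preserves $W^0$ and $W^1$ and satisfies
\begin{equation}\label{eq scalars}
\sigma(a)\,\gamma(v)\,\sigma(a)^{-1}=\gamma(av)\qquad\text{for } a\in\Gamma,\ v\in V.
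\end{equation}
\end{lem}

\begin{proof}
For $\F=\R$, take $\sigma(-1)=\eps$. For $\F=\Hq$, the group $\Gamma$ is simply connected, so $\Gamma\to\So(V)$ lifts to $\Spin(V)$ and \eqref{eq spin} applies.

For $\F=\C$, lift $\theta\mapsto e^{i\theta}\in\So(V)$ to a one-parameter subgroup $g(\theta)$ of $\Spin(V)$, acting on $W$. If $g(2\pi)=1$, take $\sigma(e^{i\theta})=g(\theta)$. Otherwise $g(2\pi)=-1$. The operators $\eps$ and $g(\pi)$ commute with each other, and both anticommute with every $\gamma(v)$. Hence $J=\eps g(\pi)$ satisfies $J^2=-1$ and commutes with $\eps$, with every $\gamma(v)$, and so with every $g(\theta)$. Put
\[
\sigma(e^{i\theta})=g(\theta)\exp(\theta J/2).
\]
This is a well-defined representation because $g(2\pi)\exp(\pi J)=1$. It commutes with $\eps$, and \eqref{eq scalars} follows from \eqref{eq spin}.
\end{proof}

\subsection{Proof of the Main Theorem for projective spaces}

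\begin{prop}\label{prop projective}
The bundles $E_U$ generate the group $KO(\FP^n)$.
\end{prop}

\begin{proof}
We use induction on $n$, starting from the point $\FP^0$. Let $\xi\in KO(\FP^n)$ with $n\geq1$. After subtracting an integral combination of bundles $E_U$, we may assume that $\xi$ restricts to zero on $\FP^{n-1}$. By (K1), $\xi$ is then the image of some $\zeta\in KO(\FP^n,\FP^{n-1})$.

Write the points of $S$ as $(v,t)\in\F^n\oplus\F$, so that $\FP^{n-1}=\{t=0\}$, and let $D$ be the unit disc of $\F^n$. The map
\[
\tilde\phi:D\to S,\qquad \tilde\phi(v)=\bigl(v,\sqrt{1-|v|^2}\bigr),
\]
covers the characteristic map $\phi:D\to\FP^n$ of the top cell. Since $\phi$ identifies $D/\partial D$ with $\FP^n/\FP^{n-1}$, the map $\phi^*:KO(\FP^n,\FP^{n-1})\to KO(D,\partial D)$ is an isomorphism.

By Lemma \ref{lem linear}, $\phi^*\zeta=[W]$ for some Clifford module $W$. Let $\Gamma$ act on $W$ as in Lemma \ref{lem scalars}. By \eqref{eq scalars} there is a well-defined bundle map
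\[
f:E_{W^0}\to E_{W^1},\qquad [(v,t),w]\mapsto[(v,t),\gamma(v)w].
\]
It is invertible over $\FP^{n-1}$, where $|v|=1$. The lift $\tilde\phi$ trivializes $\phi^*E_{W^0}$ and $\phi^*E_{W^1}$, and in these trivializations $\phi^*f$ is $\gamma$. Thus
\[
\phi^*d(E_{W^0},E_{W^1},f)=[W]=\phi^*\zeta .
\]
It follows that $\zeta=d(E_{W^0},E_{W^1},f)$, and so $\xi=E_{W^0}-E_{W^1}$.
\end{proof}

Lemma \ref{lem reduction} now gives the Main Theorem for $\RP^n$, $\CP^n$ and $\HP^n$.

\begin{rem}
The arXiv version of \cite{Go} states that the realified tautological bundle generates the ring $KO(\HP^n)$. For $n\geq2$, further representations of $\Gamma=\Sp(1)$ are needed. Indeed, the complex $K$-ring is $\Z[z]/(z^{n+1})$, where $z+2$ is the tautological bundle. The realified tautological bundle complexifies to $2z+4$. The bundle of the adjoint representation complexifies to $z^2+4z+3$, which is not an integral polynomial in $2z$.
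\end{rem}

\section{The Cayley plane}\label{section cayley}

Let $M=\Ca=F_4/\Spin(9)$. We use its standard description by octonionic coordinates (see \cite[\S 3]{La} and \cite[\S 3.4]{Ba}). The complement of the point $[0:0:1]$ is covered by two charts $\{[1:y:z]\}$ and $\{[x:1:z]\}$, each a copy of $\Oc^2$, glued by
\begin{equation}\label{eq charts}
[1:y:z]=[y^{-1}:1:zy^{-1}]\qquad\text{for } y\neq0 .
\end{equation}
The line $L=\{z=0\}$ is an $8$-sphere, and $M$ is obtained from it by attaching one $16$-cell. Let $i:L\to M$ be the inclusion and $q:M\to M/L=\Sph^{16}$ the quotient map.

\subsection{The tangent bundle}

Put $\tau=TM-16\in\rKO(M)$.

\begin{lem}\label{lem tangent}
The class $i^*\tau$ generates $\rKO(L)$, and $\tau^2$ generates $q^*\rKO(\Sph^{16})$.
\end{lem}

\begin{proof}
By \eqref{eq charts}, the normal bundle of $L$ is clutched along $|y|=1$ by $z\mapsto z\bar y$. In the conjugate coordinate this reads $\bar z\mapsto y\bar z$, so the normal bundle is the Hopf bundle. As $TL$ is stably trivial, $i^*\tau=\pm\eta_8$, which is a generator by Theorem \ref{thm bott}.

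The smash product $M\wedge M$ has a point as its $15$-skeleton and $L\wedge L=\Sph^{16}$ as its $16$-skeleton. By cellular approximation, the diagonal $M\to M\wedge M$ is homotopic to a composite
\[
M\xrightarrow{\ q\ }\Sph^{16}\xrightarrow{\ h\ }L\wedge L\xrightarrow{\ i\wedge i\ }M\wedge M .
\]
Hence every reduced class $u$ on $M$, in integral cohomology or in $KO$-theory, satisfies
\[
u^2=q^*h^*(i^*u\times i^*u).
\]
If $u$ generates $H^8(M,\Z)$, then $u^2$ generates $H^{16}(M,\Z)$ by Poincar\'e duality. So $h$ has degree $\pm1$ and is a homotopy equivalence. Taking $u=\tau$ gives $\tau^2=q^*h^*(\eta_8\times\eta_8)$, and $\eta_8\times\eta_8$ generates $\rKO(\Sph^{16})$ by Theorem \ref{thm bott}.
\end{proof}

\subsection{Proof of the Main Theorem for $\Ca$}

\begin{prop}\label{prop cayley}
The classes $1$, $\tau$ and $\tau^2$ generate the group $KO(\Ca)$.
\end{prop}

\begin{proof}
Let $\xi\in KO(M)$. By Lemma \ref{lem tangent} there are integers $a,b$ such that $\xi-a-b\tau$ restricts to zero on $L$. By (K1) this class lies in $q^*\rKO(\Sph^{16})$, so it is a multiple of $\tau^2$.
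\end{proof}

Thus the homogeneous bundles $1$, $TM$ and $TM\otimes TM$ generate $KO(M)$, and Lemma \ref{lem reduction} applies. This completes the proofs of Theorem \ref{thm generators} and of the Main Theorem.

\end{document}
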